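\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\def\aut{\mathrm{Aut}}
\def\id{\mathrm{id}}

\begin{document}

\title[Drift homomorphisms via Hilbert series]{Drift homomorphisms of zero entropy shifts via Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tamuz's theorem that, for an infinite shift of zero entropy, some homomorphism from the automorphism group to $(\R,+)$ takes the value $1$ on the shift map. The homomorphism is a limit of ratios of power series, and the proof rests on a single dimension count.
\end{abstract}

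\maketitle

\section{Introduction}

Slow growth of the language of a shift places strong restrictions on its automorphisms (see, e.g., \cite{cqy,ck,ddmp}). One restriction that requires nothing more than subexponential growth was found by Tamuz~\cite{tamuz}, and the purpose of this paper is to give it a simpler proof. We begin with notation.

Fix a finite alphabet $A$, and define $\sigma \colon A^\Z \to A^\Z$ by $[\sigma x]_n = x_{n-1}$. By a \emph{shift} we mean a set $\Sigma \subseteq A^\Z$ that is closed in the product topology and satisfies $\sigma\Sigma=\Sigma$. We write $P_\Sigma(n)$ for the number of distinct \emph{words} $(x_1,\ldots,x_n)$ with $x \in \Sigma$, and say that $\Sigma$ has \emph{zero entropy} if $\frac{1}{n}\log P_\Sigma(n) \to 0$. The homeomorphisms $\varphi$ of $\Sigma$ with $\varphi\sigma=\sigma\varphi$ form the group $\aut(\Sigma)$.

\begin{maintheorem}[Tamuz]
\label{thm:main}
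If $\Sigma$ is an infinite shift of zero entropy, then some group homomorphism $\Phi \colon \aut(\Sigma) \to \R$ satisfies $\Phi(\sigma)=1$.
\end{maintheorem}

The proof in \cite{tamuz}, which is the only earlier one that we know of, builds a continuous action of $\aut(\Sigma)$ on a compact space of asymptotic pairs, a cocycle over this action, and an invariant probability measure against which to integrate the cocycle. We need none of these. Let $V_0$ be the vector space of functions on $\Sigma$ that depend on finitely many coordinates, all of them non-positive. We ask how much larger $\varphi V_0$ is than $V_0$, in units in which the answer for $\sigma$ is $1$. The size of a space $U$ is measured by its Hilbert series $H_t(U)$, which converges for $0<t<1$ because the entropy is zero, and $\Phi$ is the limit of
\begin{align*}
    \frac{H_t(\varphi V_0)-H_t(V_0)}{H_t(\sigma V_0)-H_t(V_0)}
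\end{align*}
along a sequence of values of $t$ tending to $1$.

The idea of comparing a half-line with its image comes from the index theory of one-dimensional cellular automata, due to Kari~\cite{kari} and to Gross, Nesme, Vogts and Werner~\cite{gnvw}. The closest construction is that of Jones and Lim~\cite{jl}, who trap the image of a half-line algebra between two translates of that algebra and take a ratio of subfactor indices. They assume that these algebras are factors and that the indices are finite. Our spaces are commutative algebras that can have infinite codimension in each other, and the Hilbert series is our substitute for the index. Limits of normalized dimensions were used by Elek~\cite{elek} for amenable algebras, and letting the parameter of a series tend to its critical value is a device familiar from Patterson~\cite{patterson}. The underlying reason that zero entropy helps is the same as in Frisch and Tamuz~\cite{ft} and in \cite{tamuz}: an automorphism widens a window by a bounded amount, which is negligible when growth is subexponential.

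The two claims that we need are in \S\ref{sec:local} and \S\ref{sec:hilbert}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:proof}. The examples and notes of \S\ref{sec:example} are not used in the proof.

\section{The space of local functions}
\label{sec:local}

From now on $\Sigma$ is an infinite shift of zero entropy. For integers $a \leq b$, let $F[a,b]$ be the vector space of functions $f \colon \Sigma \to \R$ for which $f(x)$ depends only on $(x_a,\ldots,x_b)$. Its dimension is $P_\Sigma(b-a+1)$. For $n \geq 0$ and $k \in \Z$ put
\begin{align*}
    F_n = F[-n,n], \qquad F = \bigcup_{n \geq 0} F_n, \qquad V_k = \bigcup_{a \leq k} F[a,k].
\end{align*}

Call an integer $r \geq 0$ a \emph{radius} of $\varphi \in \aut(\Sigma)$ if, for every $m$, both $[\varphi x]_m$ and $[\varphi^{-1}x]_m$ are determined by $(x_{m-r},\ldots,x_{m+r})$. The Curtis--Hedlund--Lyndon Theorem~\cite{hedlund} states that each automorphism has the form $[\varphi x]_m = B(x_{m-r},\ldots,x_{m+r})$ for some $r$ and some $B \colon A^{2r+1} \to A$. So every automorphism has a radius, and $\aut(\Sigma)$ is countable.

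The group $\aut(\Sigma)$ acts linearly on $F$ by $\varphi f = f \circ \varphi^{-1}$, and $\sigma^k V_0 = V_k$. If $r$ is a radius of $\varphi$, then $\varphi$ and $\varphi^{-1}$ both map $F[a,b]$ into $F[a-r,b+r]$. Hence they map $F_n$ into $F_{n+r}$ and $V_k$ into $V_{k+r}$. In particular,
\begin{align}
    \label{eq:sandwich}
    V_{-r} \subseteq \varphi V_0 \subseteq V_r \qquad\text{and}\qquad V_0 \subseteq \varphi V_r.
\end{align}

The assumption that $\Sigma$ is infinite enters through the following claim, whose proof is the classical argument of Morse and Hedlund~\cite{mh}.

\begin{claim}
\label{clm:proper}
The inclusion $V_0 \subseteq V_1$ is proper.
\end{claim}
\begin{proof}
Otherwise $V_0$ contains the indicator of $\{x : x_1=\alpha\}$ for each $\alpha \in A$, and so there is an $m$ such that $(x_{-m},\ldots,x_0)$ determines $x_1$. By shift invariance and induction, every word of length $n > m$ is then determined by its first $m+1$ letters, so that $P_\Sigma$ is bounded. But $P_\Sigma$ is unbounded, since $\Sigma$ is infinite and any finite set of its points is separated by a large enough window.
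\end{proof}

\section{Hilbert series of subspaces}
\label{sec:hilbert}

For a subspace $U \subseteq F$ and $0<t<1$, define the \emph{Hilbert series}
\begin{align*}
    H_t(U) = \sum_{n \geq 0} \dim(U \cap F_n)\, t^n.
\end{align*}
Its $n$th coefficient is at most $P_\Sigma(2n+1)$, so zero entropy and the root test show that it converges. If $U \subseteq W$ then $H_t(U) \leq H_t(W)$. The inequality is strict when $U \neq W$, because an element of $W \setminus U$ lies in some $F_n$.

The heart of the proof is that, for $t$ close to $1$, automorphisms almost preserve the gap between two nested subspaces.

\begin{claim}
\label{clm:gap}
Let $U \subseteq W$ be subspaces of $F$, and let $r$ be a radius of $\varphi \in \aut(\Sigma)$. Then
\begin{align*}
    t^{r}\big(H_t(W)-H_t(U)\big) \leq H_t(\varphi W)-H_t(\varphi U) \leq t^{-r}\big(H_t(W)-H_t(U)\big).
\end{align*}
\end{claim}
\begin{proof}
Since $\varphi F_n \subseteq F_{n+r}$, and since $\varphi f \in \varphi U$ if and only if $f \in U$, the map $\varphi$ induces a linear injection
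\begin{align*}
    \frac{W \cap F_n}{U \cap F_n} \longrightarrow \frac{\varphi W \cap F_{n+r}}{\varphi U \cap F_{n+r}}.
\end{align*}
Take dimensions, multiply by $t^{n+r}$ and sum over $n \geq 0$. On the left we get $t^r(H_t(W)-H_t(U))$. On the right we get the series $H_t(\varphi W)-H_t(\varphi U)$ without its first $r$ terms, which are non-negative. This proves the first inequality. The second is the first, applied to $\varphi^{-1}$ and $\varphi U \subseteq \varphi W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For $\varphi \in \aut(\Sigma)$ and $0<t<1$ let
\begin{align*}
    \Phi_t(\varphi) = \frac{H_t(\varphi V_0)-H_t(V_0)}{H_t(V_1)-H_t(V_0)}.
\end{align*}
The denominator is positive by Claim~\ref{clm:proper}, and we have $\Phi_t(\id)=0$ and $\Phi_t(\sigma)=1$. If $r$ is a radius of $\varphi$, then Claim~\ref{clm:gap} with $U=V_0$ and $W=\rho V_0$ says that
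\begin{align}
    \label{eq:almost}
    t^r\Phi_t(\rho) \leq \Phi_t(\varphi\rho)-\Phi_t(\varphi) \leq t^{-r}\Phi_t(\rho)
    \qquad\text{whenever } V_0 \subseteq \rho V_0.
\end{align}

Taking $\varphi=\sigma^k$ and $\rho=\sigma$ shows that $\Phi_t(\sigma^{k+1})-\Phi_t(\sigma^k) \to 1$ as $t \to 1$. Hence $\Phi_t(\sigma^k) \to k$ for every $k \in \Z$. By \eqref{eq:sandwich}, any $\varphi$ with radius $r$ satisfies $\Phi_t(\sigma^{-r}) \leq \Phi_t(\varphi) \leq \Phi_t(\sigma^r)$, and so $\Phi_t(\varphi)$ stays bounded as $t \to 1$. As $\aut(\Sigma)$ is countable, a diagonal argument gives a sequence $t_j \to 1$ for which
\begin{align*}
    \Phi(\varphi) = \lim_j \Phi_{t_j}(\varphi)
\end{align*}
exists for every $\varphi$. Then $\Phi(\sigma^k)=k$, and \eqref{eq:almost} becomes
\begin{align}
    \label{eq:additive}
    \Phi(\varphi\rho) = \Phi(\varphi)+\Phi(\rho) \qquad\text{whenever } V_0 \subseteq \rho V_0.
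\end{align}

Now let $\varphi$ and $\rho$ be arbitrary, and let $r$ be a radius of $\rho$. Both $\sigma^r V_0=V_r$ and $\rho\sigma^r V_0=\rho V_r$ contain $V_0$, the latter by \eqref{eq:sandwich}. Three applications of \eqref{eq:additive} give
\begin{align*}
    \Phi(\varphi\rho)+r = \Phi(\varphi\rho\sigma^r) = \Phi(\varphi)+\Phi(\rho\sigma^r) = \Phi(\varphi)+\Phi(\rho)+r.
\end{align*}
Thus $\Phi$ is a homomorphism with $\Phi(\sigma)=1$. \qed

\section{Examples and further notes}
\label{sec:example}

Let $S \subset \{0,1\}^\Z$ consist of the sequences with at most one $1$, and consider the automorphism $\varphi = \sigma \times \id$ of $\Sigma = S \times S$. Define functions on $S$ by $e_i(x)=x_i$ for $i \in \Z$ and $e_*(x)=1$. The products $e_i(x)e_j(y)$ with $i,j \in \{*,a,\ldots,b\}$ form a basis of $F[a,b]$, and $\varphi$ acts on them by adding $1$ to $i$ when $i \neq *$. So $V_0$, $\varphi V_0$ and $V_1$ all contain $F_0$, and for $n \geq 1$ they meet $F_n$ in dimensions $(n+2)^2$, $(n+2)(n+3)$ and $(n+3)^2$. Therefore
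\begin{align*}
    \Phi(\varphi) = \lim_{t \to 1} \frac{\sum_{n \geq 1}(n+2)t^n}{\sum_{n \geq 1}(2n+5)t^n} = \frac{1}{2},
\end{align*}
as one would expect of a map that moves one of two identical tracks.

\medskip

When $\liminf_n P_\Sigma(n)/n$ is finite, $\Phi$ reduces to an ordinary count of dimensions. The space $V_1/V_0$ is the increasing union of the images of the spaces $F[-m,1]$. The $m$th image has dimension at most $P_\Sigma(m+2)-P_\Sigma(m+1)$, and these differences are bounded along a subsequence. Thus $d = \dim(V_1/V_0)$ is finite. If $U$ has finite codimension in $W$, then the coefficients of $H_t(W)-H_t(U)$ are eventually equal to $\dim(W/U)$, and so $(1-t)(H_t(W)-H_t(U)) \to \dim(W/U)$. It follows from \eqref{eq:sandwich} that
\begin{align*}
    \Phi(\varphi) = \frac{1}{d}\dim(\varphi V_0/V_{-r}) - r
\end{align*}
for any radius $r$ of $\varphi$. In this case $\Phi$ is independent of the sequence $(t_j)$ and takes values in $\frac{1}{d}\Z$.

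\medskip

Finally, commutation with $\sigma$ served only to provide radii and countability. The same proof therefore applies to any countable group of homeomorphisms of $\Sigma$ that contains $\sigma$ and whose elements all have a radius, and it gives $|\Phi(\varphi)| \leq r$ for each radius $r$ of $\varphi$. One such group is the stabilized automorphism group of Hartman, Kra and Schmieding~\cite{hks}, which consists of the homeomorphisms that commute with some positive power of $\sigma$.

\end{document}
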